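\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of the polynomial upper estimate]{Nodal sets of Laplace eigenfunctions: a short proof of the polynomial upper estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logunov proved that on a closed $C^\infty$ Riemannian manifold $M$ of dimension $n$, an eigenfunction of the Laplacian with eigenvalue $\lambda$ satisfies
$$H^{n-1}(\{\varphi_\lambda=0\})\le C\lambda^{\alpha},$$
with $\alpha=\alpha(n)$ and $C=C(M)$. We give a short, self-contained proof of this theorem and of its local version for harmonic functions. One Carleman weight and a volume count of Voronoi cells show that the points where the doubling index is almost constant behave like a set of codimension two. This replaces both the simplex lemma and the hyperplane lemma.
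\end{abstract}
\maketitle

\section{Preliminaries}

Let $M$ be a closed connected $C^\infty$ Riemannian manifold of dimension $n$, and let $\varphi\not\equiv0$ be a real solution of $\Delta\varphi+\lambda\varphi=0$. Yau asked whether the Hausdorff measure $H^{n-1}(\{\varphi=0\})$ is comparable to $\sqrt\lambda$. For analytic metrics it is, by Donnelly and Fefferman \cite{DF}. For smooth metrics the lower bound is due to Logunov \cite{L2}. According to recent preprints, the upper bound holds on surfaces \cite{O1}, fails in dimensions three and four \cite{O2}, and fails by a power of $\lambda$ from dimension five on \cite{O3}.

For smooth metrics in all dimensions, Hardt and Simon \cite{HS} obtained the upper bound $C\lambda^{C\sqrt\lambda}$. Logunov \cite{L1} improved it to
$$H^{n-1}(\{\varphi=0\})\le C(M)\,\lambda^{\alpha(n)}.$$
His proof combines a simplex lemma, based on the monotonicity of the frequency, with a hyperplane lemma, based on the stability of the Cauchy problem. Both enter a repeated subdivision of cubes, and the theorem of Hardt and Simon starts the final recursion. The later accounts and extensions that we know, such as \cite{LM2, KL, FG}, keep this structure.

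We give a simpler proof, which uses none of these tools. The estimate for eigenfunctions is Theorem \ref{main}. As usual, it follows from a local estimate (Theorem \ref{local}) for the harmonic function $\varphi(x)e^{\sqrt\lambda t}$ on $M\times\R$. We take for granted the classical maximum principle, interior elliptic estimates, the area formula and the coarea inequality. All the unique continuation we need comes from one integration by parts, Lemma \ref{carleman}. We do not try to improve the exponent.

We work in $\R^d$, $d\ge2$, and $B(x,r)$ is a closed Euclidean ball.

\medskip
\textbf{Definition.} Let $0<\eta\le1/3$. A real function $u$ is \emph{$\eta$-harmonic} on a set if, near that set, $\Delta_gu=0$ for a smooth metric $g$ with
$$|\nabla^k(g-I)|\le\eta\qquad\text{for }0\le k\le1/\eta.$$

This property survives multiplication of $u$ by a constant and every substitution $y\mapsto x+rOy$ with $O$ orthogonal and $0<r\le1$. Any smooth metric satisfies the condition in sufficiently magnified normal coordinates.

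Unless stated otherwise, $u$ is $\eta$-harmonic on $B(0,3)$ and the centers $x,x'$ lie in $B(0,1)$. The doubling index is
$$N(x,r)=\log_2\frac{\max_{B(x,2r)}|u|}{\max_{B(x,r)}|u|},\qquad 0<r\le1,$$
and is $+\infty$ if the denominator vanishes. Given a parameter $N\ge1$, we compare $|u(y)|$ with $|y-x|^N$ by means of
$$h_x(y)=\frac1N\log|u(y)|-\log|y-x|,\qquad \mu_x(s)=\max_{|y-x|=s}h_x(y).$$
By the maximum principle, $\mu_x(s)=\frac1N\log\max_{B(x,s)}|u|-\log s$. Hence
\begin{gather}
\mu_x(2s)-\mu_x(s)=\Big(\frac{N(x,s)}N-1\Big)\log2, \label{step}\\
\mu_{x'}(s')\le\mu_x(s)+\log(s/s')\quad\text{if }B(x',s')\subset B(x,s).\label{incl}
\end{gather}
The phrase \emph{for large $N$ and small $\eta$} means for $N\ge N_0$ and $\eta\le\eta_0$, where $N_0,\eta_0>0$ depend only on $d$ and on the data fixed at the beginning of the statement.

Here is the idea. Call $x$ bad if its doubling index stays close to $N$ over a long range of scales. After one normalization of $u$, we have $\mu_x\approx0$ for all bad $x$ in a small ball. A point $y$ with $h_x(y)\approx0$ is then almost as close to $x$ as to any other bad point. Such points $y$ cannot all lie near a line through $x$ (Section \ref{sec:tri}). So the Voronoi cell of $x$ is large in two directions, and there is room for only a few cells (Section \ref{sec:count}).

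\subsection*{Sources}
The plan of counting bad points and then solving a recursive inequality is Logunov's \cite{L1}, and grew out of his work with Malinnikova \cite{LM1}. The comparison of large balls with nearby centers also comes from \cite{L1}. Lemma \ref{carleman} is a case of H\"ormander's Carleman estimate \cite[Chapter VIII]{H}, and perturbing the weight $\log|y|$ is a familiar device, see \cite{KSU}. In dimension two, a Carleman estimate is read as subharmonicity of limits of $N^{-1}\log|u|$ in \cite{O1}. Lemma \ref{mp} is in the same spirit.

Theorem \ref{count} has two close relatives. The cone splitting of \cite{CNV, NV} also gives codimension two, but there the frequency may change only by a small amount, whereas we must allow a fixed fraction of $N$. Foster and Gallegos \cite{FG} reach any codimension less than two for gradients of Euclidean harmonic functions, by strengthening the hyperplane lemma. What we believe to be new is the argument of Sections \ref{sec:tri} and \ref{sec:count}.

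\section{Weighted maximum principle}

Let $\phi$ be smooth near a compact set $K\subset\R^d$. We call $\phi$ \emph{admissible} on $K$ if at each point of $K$ we have $\nabla\phi\ne0$ and the Hessian $\phi''$ has negative trace on every two-dimensional subspace containing $\nabla\phi$. For such a weight, for large $N$ and small $\eta$,
\begin{equation}\label{carl}
\|e^{-N\phi}f\|_{L^2(g)}\le\|e^{-N\phi}\Delta_gf\|_{L^2(g)},\qquad f\in C_c^\infty(\operatorname{int}K).
\end{equation}
This classical inequality is proved in Lemma \ref{carleman}. Write
$$K_\eps=\{y\in K:\dist(y,\partial K)\le\eps\}.$$

\begin{lemma}\label{mp}
Fix a compact set $K$, a weight $\phi$ admissible on $K$, and $\eps>0$. For large $N$ and small $\eta$, every $\eta$-harmonic function $u$ on $K$ satisfies
$$\max_K e^{-N\phi}|u|\le e^{\eps N}\max_{K_\eps}e^{-N\phi}|u|.$$
\end{lemma}

\begin{proof}
Let $T=\max_{K_\eps}e^{-N\phi}|u|$. Fix $\sigma\in(0,\eps/4)$ such that $\phi$ oscillates by at most $\eps/3$ on each ball of radius $\sigma$ in $K$. Fix $\chi\in C_c^\infty(K\setminus K_{\eps/4})$ equal to $1$ on $K\setminus K_{\eps/2}$.

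The function $\Delta_g(\chi u)=2\langle\nabla\chi,\nabla u\rangle_g+u\Delta_g\chi$ vanishes at $y$ unless $B(y,\sigma)\subset K_\eps$. The gradient estimate in this ball gives
$$e^{-N\phi}|\Delta_g(\chi u)|\le Ce^{\eps N/3}T.$$
If $y\in K\setminus K_\eps$, then $\chi=1$ on $B(y,\sigma)$ and $|u(y)|\le C\|u\|_{L^2(B(y,\sigma))}$. So \eqref{carl} yields
$$e^{-N\phi(y)}|u(y)|\le Ce^{\eps N/3}\|e^{-N\phi}\chi u\|_{L^2(g)}\le Ce^{2\eps N/3}T.$$
The constants do not depend on $N$ or $u$, and the lemma follows.
\end{proof}

We use only the weights
$$\phi_t(y)=\log|y|+tW(y),\qquad W(y)=(y_d-4)^2-2|y'|^2,$$
where $y=(y',y_d)\in\R^{d-1}\times\R$.

\begin{lemma}\label{weight}
Let $0\notin K$ and $t>0$. If $t|y||\nabla W|<1$ and $t|\nabla W|^2<1$ on $K$, then $\phi_t$ is admissible on $K$.
\end{lemma}

\begin{proof}
By the first condition, $\nabla\phi_t=y/|y|^2+t\nabla W\ne0$. Let $\Pi$ be a two-dimensional subspace containing this vector, and let $P$ be the orthogonal projection onto $\Pi^\perp$. Then $Py/|y|^2=-tP\nabla W$. The Hessian of $\log|y|$ is $I/|y|^2-2y\otimes y/|y|^4$, so its trace on $\Pi$ is
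$$2|Py|^2/|y|^4\le2t^2|\nabla W|^2<2t.$$
The eigenvalues of $W''$ are $2,-4,\dots,-4$, so the trace of $tW''$ on $\Pi$ is at most $-2t$.
\end{proof}

For these weights the conclusion of Lemma \ref{mp} reads
\begin{equation}\label{mph}
\max_K\,(h_0-tW)\le\eps+\max_{K_\eps}\,(h_0-tW).
\end{equation}
Taking for $K$ an annulus, we obtain a form of the three spheres theorem.

\begin{lemma}\label{three}
Fix $L\ge2$ and $\eps\in(0,1]$. For large $N$ and small $\eta$,
$$\mu_x(s)\le\max\{\mu_x(r),\mu_x(Lr)\}+\eps\qquad\text{if }0<r\le s\le Lr\le2.$$
\end{lemma}

\begin{proof}
Passing to $r^{-N}u(x+ry)$, we may assume that $x=0$, $r=1$ and $u$ is $\eta$-harmonic on $B(0,L)$. Put $\theta=\eps/5$ and $K=\{1-\theta\le|y|\le L\}$. By \eqref{incl}, $h_0\le\max\{\mu_0(1),\mu_0(L)\}+2\theta$ on $K_\theta$. Choose $t$ so small that $\phi_t$ is admissible and $t|W|\le\theta$ on $K$. Now apply \eqref{mph} with $\theta$ in place of $\eps$.
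\end{proof}

\begin{corollary}\label{mono}
Fix $\eps\in(0,1]$ and $l\in\mathbb N$. For large $N$ and small $\eta$, if $r\le1$ and $N(x,r)\le N$, then $N(x,2^{-j}r)\le(1+\eps)N$ for $j=0,\dots,l$.
\end{corollary}

\begin{proof}
Since we may decrease $\eps$ and iterate, it is enough to show that $N(x,r/2)\le(1+\eps)^2N$. Suppose not, and form $\mu_x$ with the parameter $(1+\eps)N$. By \eqref{step}, $\mu_x(r)$ exceeds both $\mu_x(r/2)$ and $\mu_x(2r)$ by at least $\frac{\eps}{1+\eps}\log2>\eps/4$. This contradicts Lemma \ref{three} with $L=4$ and error $\eps/4$.
\end{proof}

\section{Triangle lemma}\label{sec:tri}

Taking for $K$ a ball, we find that one near-maximum of $h_x$ produces another in a different direction.

\begin{lemma}\label{tri}
Fix $\delta\in(0,10^{-3})$. The following holds for large $N$ and small $\eta$. Suppose that $0<5r\le2$, $|p-x|=4r$, and
$$h_x(p)\ge-\delta,\qquad h_x\le\delta\ \text{ on }B(p,r).$$
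Then there is $z\in B(p,r)$, at distance at least $r/2$ from the line through $x$ and $p$, such that $h_x(z)\ge-62\delta$.
\end{lemma}

\begin{proof}
Passing to $r^{-N}u(x+rOy)$, we may assume that $x=0$, $r=1$ and $p=(0,\dots,0,4)$. Then $W(y)=|y-p|^2-3|y'|^2$. On $K=B(p,1)$ we have $|y|\le5$ and $|\nabla W|\le4$, so $\phi_t$ is admissible for $t=30\delta$. By \eqref{mph} with $\eps=\delta$, there is $z$ with $1-\delta\le|z-p|\le1$ and
$$h_0(z)-tW(z)\ge h_0(p)-\delta\ge-2\delta.$$
Since $W(z)\ge-2$, this gives $h_0(z)\ge-62\delta$. Since $h_0(z)\le\delta$, it also gives $W(z)\le1/10$. Hence $3|z'|^2\ge(1-\delta)^2-1/10>3/4$.
\end{proof}

\section{Number of balls with almost constant doubling index}\label{sec:count}

\begin{theorem}\label{count}
Fix $\rho\in(0,1)$. There are $R\ge4$ and $c\in(0,1/4)$, depending only on $\rho$, such that the following holds for large $N$ and small $\eta$. Suppose that $S\subset B(0,1)$, $\diam S\le r\le1/R$, and
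$$N(x,Rr)\le N,\qquad N(x,r)>(1-c)N\qquad\text{for all }x\in S.$$
Then $S$ is covered by at most $C_d\,\rho^{2-d}$ balls of radius $\rho r$, where $C_d$ depends only on $d$.
\end{theorem}

\begin{proof}
Put $\delta=10^{-4}\rho^2$, choose $R=2^l\ge2/\delta$ with $l\in\mathbb N$, and put $c=\delta/(12l)$.

\emph{Step 1: a common normalization.} Let $x\in S$ and $0\le j\le l$. Corollary \ref{mono} with $\eps=c$ gives $N(x,2^jr)\le(1+c)N$. It also gives $N(x,2^jr)\ge(1-2c)N$, since otherwise $N(x,r)\le(1+c)(1-2c)N<(1-c)N$. Put $a_x=\mu_x(Rr)$. By \eqref{step},
$$|\mu_x(2^jr)-a_x|\le2cl=\delta/6\qquad\text{for }0\le j\le l+1.$$
Lemma \ref{three} with $L=2R$ then shows that $\mu_x\le a_x+\delta/4$ on $[r,2Rr]$. If $x'\in S$, then $B(x',Rr)\subset B(x,Rr+r)$, and by \eqref{incl}
$$a_{x'}\le\mu_x(Rr+r)+1/R\le a_x+3\delta/4.$$
Multiply $u$ by a constant so that one of the numbers $a_x$ is zero. Then all of them satisfy $|a_x|\le3\delta/4$, and therefore
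\begin{equation}\label{pinch}
\mu_x(4r)\ge-\delta,\qquad\mu_x\le\delta\ \text{ on }[r,6r]\qquad\text{for all }x\in S.
\end{equation}

\emph{Step 2: Voronoi cells.} Let $X$ be a maximal subset of $S$ with mutual distances at least $\rho r$. The balls $B(x,\rho r)$, $x\in X$, cover $S$, so it suffices to bound $\#X$. The cells
$$V_x=\{y\in\R^d:|y-x|\le|y-x'|\text{ for all }x'\in X\},\qquad x\in X,$$
are convex and have disjoint interiors, and $V_x\supset B(x,\rho r/2)$.

Fix $x\in X$. By \eqref{pinch} there is a point $p$ satisfying the hypotheses of Lemma \ref{tri}. Let $z$ be the point given by that lemma. We claim that $(x+y)/2\in V_x$ for $y=p$ and for $y=z$. Indeed, let $x'\in X\setminus\{x\}$. Then $3r\le|y-x|\le5r$ and $2r\le|y-x'|\le6r$, so \eqref{pinch} gives
$$\log\frac{|y-x|}{|y-x'|}=h_{x'}(y)-h_x(y)\le63\delta.$$
The function $\ell(w)=|w-x|^2-|w-x'|^2$ is affine, and
$$\ell(y)\le(1-e^{-126\delta})\,25r^2\le\rho^2r^2\le-\ell(x).$$
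Thus $\ell((x+y)/2)\le0$, as claimed.

So $V_x$ contains the triangle with vertices $x$, $(x+p)/2$, $(x+z)/2$, which has base $2r$ and height at least $r/4$. It also contains $d-2$ segments of length $\rho r/2$ issuing from $x$, orthogonal to the triangle and to each other. By convexity, $V_x\cap B(x,3r)$ contains a simplex of volume at least
$$\frac1{d!}\cdot2r\cdot\frac r4\cdot\Big(\frac{\rho r}2\Big)^{d-2}.$$
These simplices have disjoint interiors and lie in one ball of radius $4r$. Comparing volumes, we get $\#X\le C_d\,\rho^{2-d}$.
\end{proof}

\section{Polynomial estimates of the nodal volume}

\begin{theorem}\label{local}
There are $\eta,\alpha,C>0$, depending only on $d$, with the following property. Let $u$ be $\eta$-harmonic on $B(0,3)$, let $N\ge1$ and $0<r\le1$. If $S\subset\{u=0\}\cap B(0,1)$, $\diam S\le r$, and $N(x,r)\le N$ for all $x\in S$, then
$$H^{d-1}(S)\le CN^\alpha r^{d-1}.$$
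\end{theorem}

\begin{proof}
We choose the constants in the following order. Take $\rho=2^{-m}$, $m\ge2$, with $C_d\,\rho^{2-d}(2\rho)^{d-1}\le1/4$. Take $R,c$ from Theorem \ref{count}. Take $A$ such that every subset of $\R^d$ of diameter at most $r$ splits into $A$ pieces of diameter at most $r/R$. Choose $\alpha>0$ and then $\eps\in(0,1]$ with
$$A(1-c)^\alpha\le1/4,\qquad(1+\eps)^\alpha\le2.$$
Choose $N_0\ge2$ and $\eta$ so that Theorem \ref{count}, and Corollary \ref{mono} with this $\eps$ and $l=m$, hold for $N\ge N_0$. Finally, decrease $\eta$ so that Lemma \ref{base}, the estimate for bounded doubling index, holds for this $N_0$.

Fix $u$ and $\sigma>0$. Let $H_\sigma(S)$ be the infimum of $\sum(\diam E_i)^{d-1}$ over countable covers of $S$ by sets $E_i$ of diameter at most $\sigma$. Let $F(N)$ be the supremum of $r^{1-d}H_\sigma(S)$ over all $r\in(0,1/R]$ and $S\subset\{u=0\}\cap B(0,1)$ with
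\begin{equation}\label{class}
\diam S\le r,\qquad N(x,Rr)\le N\ \text{ for all }x\in S.
\end{equation}
Considering $r\le\sigma$ and $r>\sigma$ separately, we see that $F$ is bounded by $1+\sigma^{1-d}H_\sigma(B(0,1))$. Hence $G=\sup_{N\ge1}N^{-\alpha}F(N)$ is finite. For $N\le N_0$, Lemma \ref{base} in a ball $B(x,Rr)$, $x\in S$, gives $F(N)\le C_0=C_0(d)$.

Let $N\ge N_0$, let $S$ and $r$ satisfy \eqref{class}, and put
$$S'=\{x\in S:N(x,r)>(1-c)N\}.$$
By Theorem \ref{count}, $S'$ splits into at most $C_d\,\rho^{2-d}$ pieces of diameter at most $2\rho r$. By Corollary \ref{mono}, each piece satisfies \eqref{class} with $2\rho r$ and $(1+\eps)N$ in place of $r$ and $N$. The set $S\setminus S'$ splits into $A$ pieces that satisfy \eqref{class} with $r/R$ and $(1-c)N$. Therefore
$$F(N)\le\tfrac14F\big((1+\eps)N\big)+AF\big((1-c)N\big)\le\tfrac34GN^\alpha.$$
Thus $G\le\max\{C_0,\frac34G\}$, which means that $G\le C_0$. Letting $\sigma\to0$, we get $H^{d-1}(S)\le CN^\alpha r^{d-1}$ under \eqref{class}. The set in the theorem splits into $A$ pieces that satisfy \eqref{class} with $r/R$ in place of $r$.
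\end{proof}

\begin{remark}
This contains the local estimate \cite[Theorem 6.1]{L1}: for a cube $Q\subset B(0,1)$,
$$H^{d-1}(\{u=0\}\cap Q)\le C(\diam Q)^{d-1}N(Q)^\alpha,$$
where $N(Q)$ is the supremum of $N(x,r)$ over $x\in Q$ and $r<\diam Q$ (radii $r\le\frac12\diam Q$ suffice). Apply the theorem to the zeros in each of the $2^d$ halved cubes, with $r=\frac12\diam Q$. Note that $N(Q)\ge1$ if $Q$ contains a zero $x$, because $\max_{B(x,s)}|u|=O(s)$ as $s\to0$.
\end{remark}

\begin{theorem}\label{main}
Let $M$ be a closed connected $C^\infty$ Riemannian manifold of dimension $n$. There are $C=C(M)$ and $\alpha=\alpha(n)$ such that every real solution $\varphi\not\equiv0$ of $\Delta\varphi+\lambda\varphi=0$ satisfies
$$H^{n-1}(\{\varphi=0\})\le C\lambda^\alpha.$$
\end{theorem}

\begin{proof}
We may assume that $\max|\varphi|=1$ and $\lambda\ge\lambda_1(M)>0$. Let $d=n+1$. Take $\eta$ small enough for Theorem \ref{local} and for Corollary \ref{mono} with $\eps=l=1$. By compactness there is a small $s=s(M)>0$ such that for every $q\in M$ the function
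$$u_q(y,t)=\varphi(\exp_q(sy))\,e^{s\sqrt\lambda\,t},\qquad(y,t)\in\R^n\times\R,$$
is $\eta$-harmonic on $B(0,3)$.

We first recover, at this one scale, the doubling estimate of \cite{DF}. Define $a(q,r)\ge0$ by requiring that $2^{-a(q,r)}$ be the maximum of $|\varphi|$ on the geodesic ball of radius $sr$ about $q$. Then
$$\log_2\max_{B(0,r)}|u_q|=-a(q,r)+O(\sqrt\lambda),\qquad r\le3.$$
So $u_q$ has $N(0,1)\le a(q,1)+C\sqrt\lambda$. If $C$ is large, Corollary \ref{mono} bounds $N(0,1/2)$ by twice this number. Consequently
$$a(q',1)\le a(q,1/2)\le3a(q,1)+C\sqrt\lambda\qquad\text{if }\dist(q,q')\le s/2.$$
At a maximum point of $|\varphi|$ we have $a(q,1)=0$, and every point is reached from it in a bounded number of such steps. Hence $a(q,1/2)\le C\sqrt\lambda$ for all $q$. It follows that $u_q$ has $N(x,1)\le C\sqrt\lambda$ for all $x\in B(0,1/2)$, since $B(0,1/2)\subset B(x,1)$ and $B(x,2)\subset B(0,3)$.

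Theorem \ref{local} now gives $H^n(\{u_q=0\}\cap B(0,1/2))\le C\lambda^{\alpha}$ with $\alpha=\alpha(n)$. This set contains $E\times[-\frac14,\frac14]$, where $E=\{y:|y|\le\frac14,\ \varphi(\exp_q(sy))=0\}$. By the coarea inequality \cite[2.10.25]{F}, $H^{n-1}(E)\le C\lambda^\alpha$. It remains to sum over a finite cover of $M$ by balls of radius $s/4$.
\end{proof}

\section{Auxiliary lemmas}

Both lemmas of this section are known. We prove them to keep the paper self-contained.

\begin{lemma}\label{carleman}
Fix a compact set $K$ and a weight $\phi$ admissible on $K$. Then \eqref{carl} holds for large $N$ and for all metrics $g$ close enough to $I$ in $C^3(K)$.
\end{lemma}

\begin{proof}
Let $\nu=\nabla\phi/|\nabla\phi|$. By compactness there is $\kappa>0$ such that $\phi''(\nu,\nu)+\phi''(\xi,\xi)<-\kappa$ on $K$ for all unit $\xi\perp\nu$. Put $b=-\phi''(\nu,\nu)-\kappa$. Then $\phi''(\xi,\xi)<b$ for these $\xi$, and $\phi''(\nu,\nu)<-b$. So for a large constant $\Lambda$ and all $\xi\ne0$ we have on $K$
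\begin{equation}\label{pc}
\phi''(\xi,\xi)<b|\xi|^2+\Lambda\langle\nabla\phi,\xi\rangle^2,\qquad
\phi''(\nabla\phi,\nabla\phi)<-b|\nabla\phi|^2-1/\Lambda.
\end{equation}
These inequalities are strict. They therefore persist, with the same $b$ and $\Lambda$, when lengths, gradients and Hessians are taken in a metric $g$ close to $I$ in $C^1$. From now on everything refers to $g$, and $(\cdot,\cdot)$ and $\|\cdot\|$ are those of $L^2(g)$.

Let $v=e^{-N\phi}f$. Then $e^{-N\phi}\Delta f=P_1v+P_2v$, where
$$P_1v=\Delta v+N^2|\nabla\phi|^2v,\qquad P_2v=2N\langle\nabla\phi,\nabla v\rangle+Nv\Delta\phi.$$
Integration by parts gives
\begin{align*}
(P_1v,P_2v)&=-2N\int\big[\phi''(\nabla v,\nabla v)+N^2\phi''(\nabla\phi,\nabla\phi)v^2\big]+\frac N2\int v^2\Delta^2\phi,\\
(P_1v,bv)&=\int b\big[N^2|\nabla\phi|^2v^2-|\nabla v|^2\big]+\frac12\int v^2\Delta b.
\end{align*}
Inserting \eqref{pc} in the first identity and using the second, we get
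$$(P_1v,P_2v)\ge\Big(\frac{2N^3}\Lambda-CN\Big)\|v\|^2+2N(P_1v,bv)-2\Lambda N\|\langle\nabla\phi,\nabla v\rangle\|^2.$$
The last two terms satisfy
\begin{align*}
2N|(P_1v,bv)|&\le\tfrac12\|P_1v\|^2+CN^2\|v\|^2,\\
2\Lambda N\|\langle\nabla\phi,\nabla v\rangle\|^2&\le\tfrac\Lambda N\|P_2v\|^2+CN\|v\|^2.
\end{align*}
For large $N$ it follows that $\frac12\|P_1v+P_2v\|^2\ge(2N^3/\Lambda-CN^2)\|v\|^2\ge\|v\|^2$.
\end{proof}

The next lemma is a qualitative form of the estimate in \cite{HS}. For smooth coefficients it follows by counting zeros on lines, as in \cite{B}.

\begin{lemma}\label{base}
For every $N_0$ there are $\eta,C>0$, depending only on $N_0$ and $d$, such that if $u$ is $\eta$-harmonic on $B(x,2r)$, $r\le1$, and $N(x,r)\le N_0$, then
$$H^{d-1}(\{u=0\}\cap B(x,r))\le Cr^{d-1}.$$
\end{lemma}

\begin{proof}
Otherwise, after rescaling, there are $\frac1j$-harmonic functions $u_j$ on $B(0,2)$ with $|u_j|\le1$, $\max_{B(0,1)}|u_j|\ge2^{-N_0}$ and $H^{d-1}(\{u_j=0\}\cap B(0,1))\to\infty$. By interior estimates, a subsequence converges in $C^\infty_{\rm loc}(\{|y|<2\})$ to a Euclidean harmonic function $w\not\equiv0$. By compactness of $B(0,1)$, it suffices to bound the nodal volumes of this subsequence near each point $p\in B(0,1)$.

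Since $w$ is analytic, its Taylor series at $p$ has a nonzero homogeneous term, say of degree $k\ge0$. Choose a basis of unit vectors $e_1,\dots,e_d$ at which this polynomial does not vanish. In a small ball $B$ about $p$, the derivatives $\partial_{e_i}^ku_j$ have no zeros for large $j$. By Rolle's theorem, $Z=\{u_j=0\}\cap B$ meets each line parallel to some $e_i$ in at most $k$ points. Moreover, $Z$ lies in the union of the smooth hypersurfaces $\{\partial_{e_1}^mu_j=0,\ \partial_{e_1}^{m+1}u_j\ne0\}$, $0\le m<k$, so it has a unit normal $\nu$ almost everywhere. The area formula for the orthogonal projections along the $e_i$ gives
$$H^{d-1}(Z)\le C\sum_i\int_Z|\nu\cdot e_i|\,dH^{d-1}\le C'k,$$
with $C'$ independent of $j$. This is a contradiction.
\end{proof}

\end{document}
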